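\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Multiplicative Prices and a Short Proof of the Optimal Ratio\\ for Multi-stage Bipartite Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When demand arrives in $K$ batches, the optimal competitive ratio for fractional vertex weighted matching, and for configuration allocation with free disposal, is $1-(1-1/K)^K$. We give a short proof of this theorem of Feng and Niazadeh. Each resource starts at price $(1-1/K)^K$, and using an $x$ fraction of it divides its price by $1-x$. One directional derivative and a telescoping sum give the ratio, and the AM--GM inequality shows that no capacity is exceeded. The argument is the same for both problems and for every stage. It uses no dual program, Lagrange multiplier, graph decomposition or recursion of regularizers. The same telescoping sum also proves the guarantee for the two original algorithms, and a direct count gives the matching upper bound.
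\end{abstract}

\section{Introduction}

A platform that can wait a moment before serving a request may collect requests into batches and allocate each batch jointly. Video advertising is an example, since most ads are shown some time after a session begins. With a single batch the platform solves the offline problem. With requests served one at a time, the best worst-case guarantee is $1-1/e$ \citep{KVV,MSVV,AGKM}. \citet{FN} determined the exact guarantee in between: for $K$ batches it is
\[
\Gamma(K)=1-\left(1-\frac1K\right)^K .
\]

Their proof constructs a sequence of polynomial regularizers by a backward recursion, and fits a solution of the dual linear program to the resulting algorithm. For matching, the fit rests on a decomposition of each stage's graph. For configuration allocation, it rests on a second analysis with seven families of Lagrange multipliers, lemmas on which impressions are discarded, and a case analysis of the last stage. The later treatments that we know also proceed by Karush--Kuhn--Tucker (KKT) conditions and dual fitting, and retain the stage-dependent functions \citep{NU,LMP}. This suggests a question:
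\begin{quote}
\emph{Is there one elementary argument that yields $\Gamma(K)$ for both problems?}
\end{quote}

\paragraph{Our Contributions.} We give such an argument, and with it a self-contained proof of the whole theorem.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{[Main Result]} (\citealp{FN}) \emph{For every $K\ge1$, fractional $K$-stage vertex weighted matching and configuration allocation with free disposal have deterministic $\Gamma(K)$-competitive algorithms that solve one convex program per stage. No algorithm, even a randomized one, has a better ratio, even for unweighted matching.}}}
\medskip

The guarantee is proved in Section~\ref{sec:analysis}, in about half a page, for an algorithm that does the same thing at every stage. Feng and Niazadeh state their result for two particular algorithms, \texttt{PR-MWM} and \texttt{PR-MCA}. We derive those statements from the same lemma in Section~\ref{sec:poly}.

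\paragraph{Overview of the Main Technique.} There are three steps.
\begin{enumerate}
\item \emph{Prices are enough.} Both problems are cases of a packing problem with no graph and no disposal. In it, the first-order condition compares the algorithm's choice directly with the offline choice, so no multipliers are needed.
\item \emph{Payments telescope.} Under the update $p^k=p^{k-1}/(1-x^k)$, the payment $p^kx^k$ equals the price increase $p^k-p^{k-1}$. This alone yields the ratio $1-p^0$, whatever the initial price $p^0$ is.
\item \emph{AM--GM fixes the initial price.} Prices never exceed $1$, so $\prod_k(1-x^k)\ge p^0$. For $p^0=(1-1/K)^K$ this forces $\sum_k x^k\le1$.
\end{enumerate}

\paragraph{Organization.} Section~\ref{sec:prelim} defines the models. Section~\ref{sec:packing} gives the algorithm and its analysis, and Section~\ref{sec:config} applies them to configuration allocation. Section~\ref{sec:poly} treats the original algorithms, and Section~\ref{sec:upper} proves the upper bound.

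\subsection{Further Related Literature}

\noindent\emph{Multi-stage matching.} The case $K=2$ of vertex weighted matching is due to \citet{FNS}. Solving a regularized convex program at each stage is the approach of that paper and of \citet{FN}. The tutorial of \citet{NU} organizes it into a general recipe, in which the batch model is closed by a stage-wise functional recursion. \citet{BDK} prove the minimax optimality of water-filling by majorization. Their setting allows batches and concerns symmetric objectives.

\smallskip
\noindent\emph{Matching with predictions.} The closest antecedents of our price rule come from this area, and we claim no priority for the rule itself. For two stages and target ratio $\gamma$, \citet{JM} use the penalty $(1-\gamma)/(1-x)$, capped at $1$, which is our first-stage price. \citet{LMP} use history-dependent penalties for any number of stages. They calibrate the penalty of a non-predicted vertex to a local robustness inequality, and making that inequality tight gives our update. They recover $\Gamma(K)$ for vertex weights and AdWords, though not for edge weights. Their proof is by KKT conditions and dual fitting, with the polynomials of \citet{FN} as safety curves and a separate last stage. What we add is the proof: the product form of the price replaces the safety curves and the last stage, and the packing form replaces the dual fitting and covers free disposal.

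\smallskip
\noindent\emph{Online bipartite allocations.} Multiplicative price updates go back at least to \citet{BJN}, and the quantity $\beta_r$ in Lemma~\ref{lem:price} is the familiar offline dual variable. Free disposal was introduced by \citet{FKMMP}. Accounting for it level by level is a known device \citep{DHKMY,FN}. Optimizing an auxiliary objective and then comparing with the optimum is also standard; see \citet{FW} and, for online allocation, \citet{Patton}.

\section{Preliminaries}\label{sec:prelim}

In each model, online requests arrive in batches $U_1,\dots,U_K$. The algorithm knows $K$, and it allocates each batch fractionally and irrevocably before seeing the next. It is \emph{$\gamma$-competitive} if its expected value $\ALG$ is at least $\gamma\cdot\OPT$ on every instance, where $\OPT$ is the offline optimum. Each offline capacity is normalized to $1$ by measuring load in units of that capacity. As in \citet{FN}, convex programs are taken to be solved exactly.

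\subsection{Baseline Model: Vertex Weighted Matching}

Each offline vertex $j\in V$ has a weight $w_j$. Vertices of weight zero can be ignored, so we assume $w_j>0$. A batch reveals its edges, and each of its vertices spreads at most one unit over its neighbors. The total load of each $j$ must be at most $1$, and each unit of that load earns $w_j$.

\subsection{Extension Model: Configuration Allocation}

Here $V$ is a set of advertisers and $C$ is a finite set of configurations. Giving user $i$ the configuration $c$ delivers $\xi_{icj}\ge0$ impressions to advertiser $j$, at a bid of $v_{icj}\ge0$ per impression. These numbers are revealed with the batch of $i$. At stage $k$ the algorithm picks a point of
\[
Z_k=\Big\{(z_{ic})_{i\in U_k,\,c\in C}\ge0:\ \textstyle\sum_c z_{ic}\le1\text{ for all }i\in U_k\Big\},
\]
and $j$ receives $\xi_{icj}z_{ic}$ impressions at bid $v_{icj}$. Each advertiser pays only for her most expensive unit of impressions, and the rest are disposed of for free.

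\subsection{A Common Form: Multi-stage Packing}

There is a finite set $R$ of resources with weights $w_r>0$. Stage $k$ reveals a nonempty compact convex set $P_k\subseteq\mathbb R_{\ge0}^R$ that is \emph{down-closed}: if $0\le u\le x$ and $x\in P_k$, then $u\in P_k$. The algorithm picks $x^k\in P_k$. It must keep $\sum_k x^k_r\le1$ for every $r$, and it earns $\sum_{k,r}w_rx^k_r$. We write $o^1,\dots,o^K$ for an optimal offline solution.

Vertex weighted matching is the case $R=V$ in which $P_k$ consists of the load vectors that batch $k$ can produce when offline capacities are ignored. This polytope is down-closed because the flow into any one offline vertex can be scaled down.

\section{Multi-stage Packing and Vertex Weighted Matching}\label{sec:packing}

\subsection{An Illustrative Example}

Suppose that the price of a resource rises by exactly what is paid for it. Selling an amount $x$ at the new price $p'$ then gives $p'=p+p'x$, that is, $p'=p/(1-x)$.

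Take $K=2$ and two offline vertices of weight $1$, each priced at $1/4$. A first online vertex, adjacent to both, buys half of each, and both prices become $1/2$. A second online vertex, adjacent to only one of them, buys until the price reaches $1$. This happens after half a unit, just as the capacity runs out. The total is $3/2=\Gamma(2)\cdot\OPT$, and the capacity was never imposed as a constraint.

\subsection{The Multiplicative Price Algorithm}

For $K=1$ the problem is offline and $\Gamma(1)=1$, so let $K\ge2$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Algorithm 1.} Set $p^0_r=(1-1/K)^K$ for all $r$. At stage $k=1,\dots,K$, choose
\[
x^k\in\operatorname*{arg\,max}_{x\in P_k\cap[0,1)^R}\ \sum_r w_r\Big(x_r+p_r^{k-1}\ln(1-x_r)\Big),
\qquad\text{and set}\qquad p^k_r=\frac{p^{k-1}_r}{1-x^k_r}.
\]}}
\medskip

The objective is concave. Its maximum exists because $P_k$ is compact and contains $0$, and the objective tends to $-\infty$ as any coordinate tends to $1$.

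\begin{theorem}[Multi-stage Packing]\label{thm:packing}
Algorithm 1 respects all capacities and is $\Gamma(K)$-competitive for $K$-stage packing. In particular, this holds for $K$-stage vertex weighted matching.
\end{theorem}

\subsection{Analysis of Algorithm 1}\label{sec:analysis}

\begin{lemma}[Telescoping Prices]\label{lem:price}
Let $x^1,\dots,x^K$ and $p^0,\dots,p^K$ be nonnegative vectors, with $p^0_r=1-\gamma$ for all $r$. Suppose that for every $k\ge1$,
\begin{align}
(1-x^k_r)\,p^k_r&\le p^{k-1}_r\qquad\text{for all }r,\tag{A}\\
\sum_r w_r(1-p^k_r)\,x^k_r&\ge\sum_r w_r(1-p^k_r)\,o^k_r.\tag{B}
\end{align}
Then $\sum_{k,r}w_rx^k_r\ge\gamma\cdot\OPT$.
\end{lemma}

\begin{proof}
Put $\beta_r=\sum_k p^k_rx^k_r\ge0$ and $o_r=\sum_k o^k_r\le1$. Condition (A) says that $p^k_r-p^{k-1}_r\le p^k_rx^k_r$. Summing over the first $k$ stages gives $1-p^k_r\ge\gamma-\beta_r$. By (B) and this bound,
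\begin{align*}
\sum_{k,r}w_rx^k_r
&=\sum_r w_r\beta_r+\sum_{k,r}w_r(1-p^k_r)\,x^k_r\\
&\ge\sum_r w_r\big(\beta_r+(\gamma-\beta_r)\,o_r\big)
\ \ge\ \gamma\sum_r w_ro_r=\gamma\cdot\OPT.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
At $x^k$, the $r$th partial derivative of the stage objective is $w_r(1-p^k_r)$. A short step from $x^k$ towards any $u\in P_k$ is feasible and cannot increase the objective. Hence
\begin{equation}\label{eq:foc}
\sum_r w_r(1-p^k_r)(x^k_r-u_r)\ge0\qquad\text{for all }u\in P_k.
\end{equation}

\emph{Ratio.} Taking $u=o^k$ gives (B), and (A) holds with equality. Lemma~\ref{lem:price} applies with $\gamma=\Gamma(K)$.

\emph{Capacity.} Taking for $u$ the vector $x^k$ with coordinate $r$ set to zero gives $(1-p^k_r)x^k_r\ge0$. So at each stage either $p^k_r\le1$, or $x^k_r=0$ and the price does not move. Therefore $p^K_r\le1$, and by AM--GM,
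\[
\Big(1-\frac1K\Big)^K=p^0_r=p^K_r\prod_{k=1}^K(1-x^k_r)\le\Big(1-\frac1K\sum_{k=1}^K x^k_r\Big)^K .
\]
Both bases are positive, so $\sum_k x^k_r\le1$.
\end{proof}

\begin{remark}[More Than $K$ Batches]
The number of stages matters only in the last display, where a stage with $x^k_r=0$ contributes a factor of $1$. So Algorithm 1 is $\Gamma(K)$-competitive for any number of batches, provided that each resource can be used in at most $K$ of them.
\end{remark}

\section{Extension: Multi-stage Configuration Allocation}\label{sec:config}

This model needs no new analysis, only a suitable choice of resources.

\begin{theorem}[Multi-stage Configuration Allocation]\label{thm:config}
Applied to the packing instance defined below, Algorithm 1 is $\Gamma(K)$-competitive for $K$-stage configuration allocation with free disposal.
\end{theorem}

\begin{proof}
Let $\ell_1<\dots<\ell_T$ be the positive bids in the instance, and let $\ell_0=0$. The resources are the pairs $r=(j,\tau)\in V\times\{1,\dots,T\}$, with weights $w_r=\ell_\tau-\ell_{\tau-1}$. For $z\in Z_k$, let
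\[
L^k_{(j,\tau)}(z)=\sum_{i\in U_k}\ \sum_{c:\ v_{icj}\ge\ell_\tau}\xi_{icj}z_{ic}
\]
be the amount of impressions that $j$ receives at bids of at least $\ell_\tau$. An impression with bid $\ell_\sigma$ pays $\sum_{\tau\le\sigma}(\ell_\tau-\ell_{\tau-1})$. Within the most expensive unit of $j$'s impressions, the amount with bid at least $\ell_\tau$ is $\min\{1,\sum_kL^k_{(j,\tau)}(z^k)\}$. So the revenue of $z^1,\dots,z^K$ is
\begin{equation}\label{eq:rev}
\sum_r w_r\min\Big\{1,\ \sum_k L^k_r(z^k)\Big\}.
\end{equation}

Let $P_k=\{x:0\le x\le L^k(z)\text{ for some }z\in Z_k\}$, a down-closed polytope. Run Algorithm 1, and at stage $k$ play a point $z^k\in Z_k$ with $x^k\le L^k(z^k)$. Since $\sum_kx^k_r\le1$, the revenue \eqref{eq:rev} is at least $\sum_{k,r}w_rx^k_r$.

Conversely, take optimal offline configurations, and scale down their loads in each coordinate $r$ whose total exceeds $1$ until that total equals $1$. This gives a feasible packing solution whose value is the optimal revenue. Theorem~\ref{thm:packing} completes the proof.
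\end{proof}

\begin{remark}[Unknown Bids]
The bid levels need not be known in advance. For fixed $z$, the best $x$ is $x_r=\min\{L^k_r(z),1-p^{k-1}_r\}$. Thus resources whose load functions have agreed so far have equal prices, and they can be stored as one resource with the sum of their weights. It is enough to keep one price for each advertiser and each interval between consecutive levels seen so far. When a new bid splits an interval, both parts inherit its price. The range above all earlier bids still has the initial price.
\end{remark}

\section{The Polynomial Regularized Algorithms}\label{sec:poly}

This section is not needed for the Main Result as stated above. It shows that Lemma~\ref{lem:price} also covers the two algorithms of \citet{FN}. Define
\[
f_k(h)=\Big(1-\frac{1-h}{K-k}\Big)^{K-k}\quad(0\le k<K),\qquad F_k(h)=\int_0^hf_k,\qquad F_K=0,
\]
and put $G_k(h)=h-F_k(h)$. Each $G_k$ is strictly increasing on $[0,1]$. Write $y^k=x^1+\dots+x^k$, with $y^0=0$. The \emph{polynomial rule} for packing picks
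\begin{equation}\label{eq:poly}
x^k\in\operatorname*{arg\,max}\Big\{\sum_rw_rG_k(y^{k-1}_r+x_r):\ x\in P_k,\ y^{k-1}+x\le1\Big\}.
\end{equation}
For matching, this is \texttt{PR-MWM}, up to an additive constant in the objective.

At stage $k$, \texttt{PR-MCA} chooses $z\in Z_k$, together with at most one unit of old and new impressions for each advertiser to keep. Let $H_{(j,\tau)}$ be the amount that $j$ keeps at bids of at least $\ell_\tau$. Up to a constant, the algorithm maximizes the kept revenue $\sum_rw_rH_r$ minus $\sum_rw_rF_k(H_r)$, which is $\sum_rw_rG_k(H_r)$.

This too is the polynomial rule. Let $y^{k-1}$ be the value of $H$ before the stage. For fixed $z$ we have $H_r\le\min\{1,y^{k-1}_r+L^k_r(z)\}$, and keeping the most expensive unit gives equality for all $r$ at once. As $G_k$ is strictly increasing, equality holds at every optimum, and $x^k=H-y^{k-1}$ solves \eqref{eq:poly} for the sets $P_k$ of Section~\ref{sec:config}. The final revenue is $\sum_{k,r}w_rx^k_r$.

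\begin{theorem}[The Original Algorithms]\label{thm:poly}
The polynomial rule is $\Gamma(K)$-competitive for $K$-stage packing. Hence so are \texttt{PR-MWM} and \texttt{PR-MCA} for their respective problems.
\end{theorem}

\begin{proof}
For $0\le k<K$, put $p^k_r=f_k(y^k_r)$, so that $p^0_r=1-\Gamma(K)$. We check the hypotheses of Lemma~\ref{lem:price}.

\emph{Stages $1\le k<K$.} Let $m=K-k$, $x=x^k_r$ and $y=y^{k-1}_r$. Condition (A) is AM--GM for $m+1$ nonnegative numbers:
\[
(1-x)\Big(1-\frac{1-y-x}{m}\Big)^m\le\Big(1-\frac{1-y}{m+1}\Big)^{m+1}.
\]
For (B), extend $G_k$ to be constant on $[1,\infty)$. The extension is continuously differentiable because $f_k(1)=1$. Truncating a point of $P_k$ at $1-y^{k-1}$ keeps it in $P_k$ and does not change the objective, so $x^k$ is a maximizer over all of $P_k$. The partial derivatives at $x^k$ are $w_r(1-p^k_r)$. Thus \eqref{eq:foc} holds, and (B) follows.

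\emph{Stage $K$.} The rule is now greedy, so it earns at least as much as the feasible choice $\tilde x_r=\min\{o^K_r,1-y^{K-1}_r\}$. It suffices to apply the lemma with $\tilde x$ in place of $x^K$. Set $p^K_r=1$ if $\tilde x_r<o^K_r$, and $p^K_r=0$ otherwise. Then (B) holds with equality, term by term. Condition (A) is trivial when $p^K_r=0$. When $p^K_r=1$, it holds because $1-\tilde x_r=y^{K-1}_r=p^{K-1}_r$.
\end{proof}

\section{Competitive Ratio Upper-bound}\label{sec:upper}

We use the nested instance of \citet{FN}, and replace their factor revealing linear program by a count.

\begin{theorem}[Tightness]\label{thm:upper}
No fractional or integral algorithm, randomized or not, has a competitive ratio above $\Gamma(K)$ for $K$-stage unweighted matching. The same holds for configuration allocation.
\end{theorem}

\begin{proof}
Assume $K\ge2$. Let $n=K^{K-1}$ and $n_k=(1-1/K)^{k-1}n$. Start with $V_1=V$ of size $n$, and for $k<K$ let $V_{k+1}$ be a uniformly random subset of $V_k$ of size $n_{k+1}$. Batch $k<K$ has $n_k/K=n_k-n_{k+1}$ vertices, and batch $K$ has $n_K$ vertices. Every vertex of batch $k$ has neighborhood $V_k$. Matching batch $k<K$ to $V_k\setminus V_{k+1}$, and batch $K$ to $V_K$, shows that $\OPT=n$.

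Any algorithm earns at most $n_K$ from the vertices of $V_K$, and only stages $k<K$ can place load outside $V_K$. Given the history through stage $k$, including the algorithm's random choices, each vertex of $V_k$ lies in $V_K$ with probability $n_K/n_k$. So the expected load that stage $k$ places outside $V_K$ is at most $(n_k/K)(1-n_K/n_k)=(n_k-n_K)/K$. Since $\sum_{k<K}n_k/K=n-n_K$,
\[
\mathbb E[\ALG]\le n_K+\sum_{k<K}\frac{n_k-n_K}{K}=n-\Big(1-\frac1K\Big)n_K=\Gamma(K)\,n .
\]
Hence $\ALG\le\Gamma(K)\cdot\OPT$ for some fixed choice of the sets $V_k$.

For configuration allocation, let each edge be a configuration that delivers one impression at bid $1$. The count above remains valid with free disposal.
\end{proof}

Theorems~\ref{thm:packing}, \ref{thm:config} and~\ref{thm:upper} together prove the Main Result.

\section{Conclusion and Discussions}

The loss $(1-1/K)^K$ is the largest value of $\prod_k(1-x^k)$ when one unit is split among $K$ stages. Above that initial price, and at it, multiplicative prices cannot oversell a resource, and the initial price is all that they lose. Algorithm 1 is tuned to this worst case and may leave capacity unused on easy instances. The polynomial rule shares its guarantee and its proof, and is greedy at the end. Both analyses use the convexity of the sets $P_k$, so they say nothing about integral matching with unit capacities.

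\end{document}
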